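\documentclass[reqno,11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vx}{{\bullet}}
\newcommand{\ra}{{\rightarrow}}
\newcommand{\la}{{\leftarrow}}

\title{A short proof of the characterization of impartial digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhao and Zhou determined the directed graphs whose number of copies in a tournament depends only on the size of the tournament, confirming a conjecture of Fox, Huang, and Lee. We give a short, self-contained proof, which reduces one polynomial identity modulo $2$ and modulo $4$.
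\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

This paper gives a short proof of the theorem of Zhao and Zhou~\cite{ZZ} that answers the following question.
\begin{quote}
For which digraphs is the number of copies in a tournament determined by the number of vertices of the tournament?
\end{quote}
Throughout, a \emph{digraph} $\vec H$ is an orientation of a finite simple graph $H$, which has $|H|$ vertices and $e(H)$ edges. Components are those of $H$, and copies need not be induced. Following~\cite{ZZ}, call $\vec H$ \emph{impartial} if there is an $N \ge |H|$ such that any two tournaments on $N$ vertices contain equally many copies of $\vec H$.

\begin{example} \label{ex:intro}
A tournament on $N$ vertices has $3\binom N4$ pairs of disjoint edges. Joining the two heads is a bijection from these pairs to the copies of $\vx\ra\vx\ra\vx\la\vx$, so this path is impartial. The path $\vx\ra\vx\ra\vx\ra\vx$ is not: a set of four vertices spans one copy in a transitive tournament, but three copies on average in a random tournament.
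\end{example}

For rooted trees $A$ and $B$, let $A * B$ be the unrooted tree formed from their disjoint union by joining the roots. The new edge is the \emph{bridge}. For a rooted oriented tree $\vec A$, define $\vec A * \vec A$ in the same way. The two ways to direct the bridge give isomorphic digraphs.

\begin{definition}
The \emph{recursively bridge-mirrored} digraphs form the smallest family that contains the one-vertex digraph and contains $\vec A * \vec A$ for every member $\vec A$ and every choice of a root in $\vec A$.
\end{definition}

\begin{theorem}[Zhao and Zhou~\cite{ZZ}] \label{thm:main}
A digraph is impartial exactly when each of its components is recursively bridge-mirrored.
\end{theorem}

\subsection*{Background and earlier work}
Fox, Huang, and Lee conjectured Theorem~\ref{thm:main} and showed that impartial digraphs are forests (see~\cite[Section~2]{ZZ}). The theorem is the equality case of Sidorenko-type problems for tournaments, on which there is recent progress in~\cite{CCN,HMNTW}. The only earlier proof that we know of is the original one. It uses graph limits to show that certain signed subgraph counts vanish, and extracts from these counts a system of equations modulo $2$. A pairing argument and a sequence of seven lemmas on the branches of recursively bridge-mirrored trees then show that the system is triangular.

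We keep several ideas from~\cite{ZZ}: odd and even graphs, the signed counts, unique factorization to pass to components, and the plan of comparing $\vec H$ with a mirrored orientation by means of edge-deleted forests. The leading monomials used below correspond to the ``recursively cut'' forests of that paper. The proof becomes shorter for two reasons.

First, we collect the signed counts into a polynomial $P(\vec H)$ with one variable for each connected even graph. A direct expansion, with no graph limits, shows that $\vec H$ is impartial exactly when $P(\vec H)$ is a monomial. Expansions of this kind are standard, and appear for instance in~\cite{ACN,HMNTW}. The identity $P(\vec A * \vec A) = P(\vec A)^2$ then takes the place of recursive cutting and of the arguments that count and pair copies of forests.

Second, the hardest step of the original proof, \cite[Proposition~7.1]{ZZ}, turns out to need none of the fine structure of recursively bridge-mirrored trees. We prove a version of it for $A * A$, where $A$ is \emph{any} rooted tree without symmetries. The main point is a cancellation law: if $|R| < |A|$, then $A$ and $A * R$ determine $R$. This law and Lemma~\ref{lem:rigid} are in the spirit of classical work on similarity in trees~\cite{HP,KKC,Kra}. We prove both directly, and no result from the papers above is assumed.

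\subsection*{Outline}
The argument has four steps.
\begin{itemize}
\item Impartiality is equivalent to $P(\vec H) = x^{|H|}$ (Section~\ref{sec:poly}), and it suffices to treat trees (Section~\ref{sec:trees}).
\item Modulo $2$, this identity forces $H = A * A$, where $A$ has no symmetries as a rooted tree (Section~\ref{sec:undirected}).
\item Modulo $4$, any disagreement between the orientations of the two copies of $A$ gives a linear relation among the polynomials of $H$ and its edge-deleted subgraphs (Section~\ref{sec:directed}).
\item No such relation exists, because the leading monomials are distinct (Section~\ref{sec:rooted}).
\end{itemize}

\section{Odd graphs and a subgraph polynomial} \label{sec:poly}

Let $\vec F$ and $\vec G$ be digraphs, and let $\sigma \colon F \to G$ be an isomorphism of the underlying graphs. Set $\sgn(\sigma) = (-1)^r$, where $r$ is the number of edges whose direction $\sigma$ reverses. Signs multiply under composition. Hence the sign of an automorphism of $F$ does not depend on the orientation $\vec F$, since changing the orientation amounts to conjugating by the identity map. As in~\cite{ZZ}, a graph is \emph{odd} if it has an automorphism of sign $-1$, and \emph{even} otherwise.

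For each isomorphism type of connected even graph $C$, fix an orientation and introduce a variable $x_C$. Write $x$ for the variable of the one-vertex graph. For a connected digraph $\vec F$, put
\[
[\vec F] =
\begin{cases}
\sgn(\sigma)\, x_C & \text{if $F$ is even and $\sigma \colon C \to F$ is an isomorphism,}\\
0 & \text{if $F$ is odd.}
\end{cases}
\]
The choice of $\sigma$ does not matter, as $C$ is even. For an arbitrary digraph, let $[\vec F]$ be the product of these values over the components. Working one component at a time, we get
\begin{equation} \label{eq:sign}
[\vec G] = \sgn(\sigma)\,[\vec F] \qquad \text{for every isomorphism } \sigma \colon F \to G.
\end{equation}
In particular, $[\vec F] = 0$ if $F$ is odd. If $F$ is even, then so are its components, and $[\vec F]$ is, up to sign, a monomial that records the isomorphism type of $F$. By the vertices and edges of this monomial we mean those of $F$.

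For $S \subseteq E(H)$, let $\vec H_S$ be the spanning subgraph of $\vec H$ with edge set $S$. Define
\[
P(\vec H) := \sum_{S \subseteq E(H)} [\vec H_S],
\]
a polynomial with integer coefficients in the variables $x_C$. The term $S = \emptyset$ equals $x^{|H|}$, and no other term contributes to this monomial.

\begin{example}
The paths on two and on four vertices are odd. Let $y$ be the variable of the three-vertex path, oriented as $\vx\ra\vx\ra\vx$. The paths in Example~\ref{ex:intro} have
\[
P(\vx\ra\vx\ra\vx\la\vx) = x^4 + xy - xy = x^4
\qquad\text{and}\qquad
P(\vx\ra\vx\ra\vx\ra\vx) = x^4 + 2xy.
\]
\end{example}

The following criterion is a reformulation of~\cite[Proposition~4.6]{ZZ}.

\begin{proposition} \label{prop:criterion}
Let $N \ge |H|$. The number of copies of $\vec H$ is the same in all $N$-vertex tournaments if and only if $P(\vec H) = x^{|H|}$.
\end{proposition}

\begin{proof}
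Encode a tournament on $[N]$ by signs $b_{ij} = -b_{ji}$, with $b_{ij} = 1$ when $(i,j)$ is an edge. For a digraph $\vec F$ on $|H|$ vertices, define a multilinear polynomial in the $b_{ij}$ with $i < j$ by
\[
Q(\vec F) := \sum_{\pi} \prod_{(u,v) \in E(\vec F)} b_{\pi(u)\pi(v)},
\]
where $\pi$ ranges over the injections $V(F) \to [N]$. The number of labeled copies of $\vec H$, which is a fixed positive multiple of the number of copies, equals
\[
\sum_{\pi} \prod_{(u,v) \in E(\vec H)} \frac{1 + b_{\pi(u)\pi(v)}}{2}
= 2^{-e(H)} \sum_{S \subseteq E(H)} Q(\vec H_S).
\]
A multilinear polynomial is determined by its values at the $\pm 1$ vectors. So this number is the same for all tournaments if and only if $\sum_{S \ne \emptyset} Q(\vec H_S) = 0$.

Let $\vec F_1, \dots, \vec F_k$ be orientations of the even graphs with $|H|$ vertices and at least one edge, one for each isomorphism type. The polynomials $Q(\vec F)$ obey the same sign rule~\eqref{eq:sign} as the $[\vec F]$, and in particular vanish on odd graphs. Hence, with the same integers $c_j$,
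\[
\sum_{S \ne \emptyset} [\vec H_S] = \sum_j c_j [\vec F_j]
\qquad\text{and}\qquad
\sum_{S \ne \emptyset} Q(\vec H_S) = \sum_j c_j Q(\vec F_j).
\]
The $[\vec F_j]$ are linearly independent, so it remains to show that the $Q(\vec F_j)$ are too. Two injections that carry $E(F_j)$ to the same set of pairs differ, on the non-isolated vertices, by an automorphism of $F_j$. As $F_j$ is even, they contribute with the same sign, so $Q(\vec F_j) \ne 0$. Moreover, each monomial of $Q(\vec F_j)$ determines $F_j$ up to isomorphism, so different $Q(\vec F_j)$ share no monomial.
\end{proof}

\begin{lemma} \label{lem:square}
The polynomial of a digraph is the product of the polynomials of its components. For every rooted oriented tree $\vec A$, we have $P(\vec A * \vec A) = P(\vec A)^2$.
\end{lemma}

\begin{proof}
The first claim follows from the definition. Let $\vec H = \vec A * \vec A$, and let $\tau$ exchange the two copies of $\vec A$. The bridge is the only edge that $\tau$ reverses, so $[\vec H_{\tau S}] = -[\vec H_S]$ whenever $S$ contains the bridge. The sum of $[\vec H_S]$ over these $S$ therefore equals its own negative and vanishes. The remaining terms add up to $P(\vec A)^2$.
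\end{proof}

By Lemma~\ref{lem:square} and induction, $P(\vec H) = x^{|H|}$ if every component of $\vec H$ is recursively bridge-mirrored. Such a digraph is thus impartial, which is one direction of Theorem~\ref{thm:main}.

\section{Reduction to trees} \label{sec:trees}

The factorization in the next proof comes from~\cite{ZZ}, and the divisibility argument is that of Fox, Huang, and Lee.

\begin{proposition} \label{prop:trees}
Each component of an impartial digraph is an impartial oriented tree.
\end{proposition}

\begin{proof}
Let $\vec G$ be a component of an impartial digraph $\vec H$, and let $N = |G|$. The polynomial $P(\vec G)$ divides $P(\vec H) = x^{|H|}$, so it has only one term, which must be $x^N$. By Proposition~\ref{prop:criterion}, all $N$-vertex tournaments have the same number of labeled copies of $\vec G$. This integer equals its average over all tournaments, which is $N!/2^{e(G)}$. The exponent of $2$ in $N!$ is $\sum_{j \ge 1} \lfloor N/2^j \rfloor < N$. So $e(G) < N$, and the connected graph $G$ is a tree.
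\end{proof}

\section{Undirected structure} \label{sec:undirected}

Let $p(H)$ be the reduction of $P(\vec H)$ modulo $2$. By~\eqref{eq:sign}, it depends only on the isomorphism type of the undirected graph $H$. It is multiplicative over components, and $p(A * A) = p(A)^2$.

Call a tree \emph{mirrored} if it has the form $A * A$. The bridge is then the only edge that splits the tree into two parts of equal size, since any other edge cuts off a proper part of one copy of $A$.

\begin{lemma} \label{lem:odd}
Every odd tree is mirrored.
\end{lemma}

\begin{proof}
An automorphism of a tree preserves its center, so it fixes a vertex or exchanges the ends of an edge. In the first case it preserves the orientation that points away from the fixed vertex, and has sign $+1$. In the second case it exchanges the two sides of the edge, so the tree is mirrored.
\end{proof}

A rooted tree is \emph{rigid} if the identity is its only automorphism that fixes the root.

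\begin{proposition} \label{prop:undirected}
Let $T$ be a tree with $|T| > 1$ and $p(T) = x^{|T|}$. Then $T = A * A$ for a rigid rooted tree $A$ with $p(A) = x^{|A|}$.
\end{proposition}

\begin{proof}
We use induction on $|T|$. If $T$ were even, then $x_T$ would occur in $p(T)$. So $T$ is odd, and $T = A * A$ by Lemma~\ref{lem:odd}. From $p(A)^2 = x^{|T|}$ we get $p(A) = x^{|A|}$.

If $|A| = 1$, then $A$ is rigid. Otherwise, by induction, $A = B * B$ as an unrooted tree, with $B$ rigid. Every automorphism of $A$ preserves the bridge of $B * B$. If it also fixes the root of $A$, then it cannot exchange the two copies of $B$. It then maps each copy to itself and fixes its root, so it is the identity.
\end{proof}

\section{Directed structure} \label{sec:directed}

Write $T \setminus e$ for $T$ with the edge $e$ deleted and all vertices kept. To determine the orientation we need the following fact about undirected trees, which is proved in Section~\ref{sec:rooted}.

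\begin{proposition} \label{prop:independent}
Let $A$ be a rigid rooted tree and let $T = A * A$. Then $p(T)$ and the polynomials $p(T \setminus e)$, where $e$ ranges over the edges of one copy of $A$, are linearly independent over $\F_2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:independent}]
One direction was shown in Section~\ref{sec:poly}. For the other, by Proposition~\ref{prop:trees}, it suffices to show that an impartial oriented tree $\vec H$ is recursively bridge-mirrored. We use induction on $n = |H|$, and may assume that $n > 1$.

We have $P(\vec H) = x^n$. By Proposition~\ref{prop:undirected}, $H = A * A$, where $A$ is rigid and $p(A) = x^{n/2}$. Let $\vec A$ be the orientation that $\vec H$ induces on the first copy of $A$. Let $\vec M = \vec A * \vec A$ be the mirrored orientation of $H$ that agrees with $\vec H$ on the first copy and on the bridge. Squaring $P(\vec A) \equiv x^{n/2} \pmod 2$ gives
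\begin{equation} \label{eq:mod4}
P(\vec M) = P(\vec A)^2 \equiv x^n = P(\vec H) \pmod 4.
\end{equation}

Let $Z$ be the set of edges on which $\vec H$ and $\vec M$ disagree. It lies in the second copy of $A$. By~\eqref{eq:sign}, $[\vec H_S] = (-1)^{|S \cap Z|}\,[\vec M_S]$ for all $S \subseteq E(H)$. Since $(-1)^k \equiv 1 + 2k \pmod 4$,
\[
P(\vec H) - P(\vec M)
\equiv 2 \sum_{S} |S \cap Z|\, [\vec M_S]
= 2 \sum_{e \in Z} \bigl( P(\vec M) - P(\vec M \setminus e) \bigr) \pmod 4.
\]
The left side is $0$ modulo $4$ by~\eqref{eq:mod4}. Dividing by $2$, we obtain
\[
|Z|\, p(H) + \sum_{e \in Z} p(H \setminus e) = 0
\]
over $\F_2$. Proposition~\ref{prop:independent} now forces $Z = \emptyset$.

Thus $\vec H = \vec A * \vec A$. Then $P(\vec A)$ divides $x^n$, so it has only one term, and $P(\vec A) = x^{n/2}$. Hence $\vec A$ is impartial. By induction it is recursively bridge-mirrored, and so is $\vec H$.
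\end{proof}

\section{Properties of rooted trees} \label{sec:rooted}

We prove Proposition~\ref{prop:independent} by recovering $e$ from a single monomial of $p(T \setminus e)$. Call a monomial of a polynomial \emph{leading} if it has more edges than every other monomial of that polynomial. If two polynomials have leading monomials, then their product has one too, namely the product of the two.

\begin{lemma} \label{lem:leading}
For every tree $L$, the polynomial $p(L)$ has a leading monomial of the form $x_D^{2^i}$, where $2^i |D| = |L|$. If $i = 0$, then $L \cong D$, and if $i > 0$, then $L$ is mirrored.
\end{lemma}

\begin{proof}
If $L$ is even, then $x_L$ is leading. If $L$ is odd, then $L = B * B$ and $p(L) = p(B)^2$, and we apply induction.
\end{proof}

\begin{example}
Let $T$ be the path on eight vertices, and let $x_k$ be the variable of the path on $k$ vertices for odd $k$. Then $p(T) = x^8$. Deleting the first, second, or third edge gives the leading monomial $x x_7$, $x^2 x_3^2$, or $x_3 x_5$, respectively.
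\end{example}

A \emph{branch} of a tree is one of the two components left by deleting an edge, rooted at its end of that edge. For an edge $e$ of a rooted tree $A$, let $B_e$ be the branch cut by $e$ that avoids the root. Let $R_e(A)$ be the other component of $A \setminus e$, rooted at the root of $A$. Isomorphisms of rooted trees are required to preserve roots.

\begin{lemma}[Cancellation] \label{lem:cancel}
Let $A$, $R$, $R'$ be rooted trees with $|R| = |R'| < |A|$.
\begin{enumerate}
\item[(a)] If $A * R$ and $A * R'$ are both mirrored, then they are isomorphic.
\item[(b)] If $A * R \cong A * R'$, then $R \cong R'$ as rooted trees.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $A$ contains more than half of the vertices of $A * R$, the edge $f$ that splits $A * R$ evenly lies in $A$. So $A * R \cong B_f * B_f$, and $|B_f| = (|A| + |R|)/2 > |A|/2$. Likewise $A * R' \cong B_{f'} * B_{f'}$ for an edge $f'$ of $A$ with $|B_{f'}| = |B_f|$. The subtrees $B_f$ and $B_{f'}$ of $A$ are nested or disjoint. They are too large to be disjoint and have the same size, so they coincide.

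(b) Let $r = |R|$. We list the branches of $A * R$ that have exactly $r$ vertices. The bridge contributes $R$ and not $A$. An edge of $R$ contributes nothing, since one of its sides is a proper part of $R$ and the other contains $A$. An edge $f$ of $A$ can contribute only $B_f$, since its other side properly contains $R$. So the multiset of rooted isomorphism types of these branches is
\[
\{R\} \uplus \{B_f : f \in E(A),\ |B_f| = r\}.
\]
The same holds for $A * R'$, with the same second part. Canceling that part gives $R \cong R'$.
\end{proof}

\begin{lemma} \label{lem:rigid}
If $A$ is a rigid rooted tree and $R_e(A) \cong R_{e'}(A)$, then $e = e'$.
\end{lemma}

\begin{proof}
We use induction on $|A|$. Let $X_1, \dots, X_d$ be the rooted trees hanging from the children of the root. Since $A$ is rigid, they are rigid and pairwise non-isomorphic. The corresponding list for $R_e(A)$ is obtained by changing one entry $X_j$. If $e$ joins $X_j$ to the root, then this entry is deleted. If $e$ lies in $X_j$, then it is replaced by the smaller tree $R_e(X_j)$. In both cases $X_j$ is the only one of $X_1, \dots, X_d$ with no isomorphic copy in the new list. So $e$ and $e'$ change the same entry. Canceling the other entries, we see that either both edges join $X_j$ to the root, or both lie in $X_j$ and $R_e(X_j) \cong R_{e'}(X_j)$. In either case $e = e'$, in the latter by induction.
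\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:independent}]
Let $n = |T|$. Each of the forests $T$ and $T \setminus e$ has a component $L$ with $n/2 < |L| \le n$, namely $L = T$ or $L = A * R_e(A)$. By Lemma~\ref{lem:leading}, the polynomial of the forest has a leading monomial $x_D^{2^i} \mu$, where $x_D^{2^i}$ comes from $L$ and $\mu$ has fewer than $n/2$ vertices.

This monomial determines $D$, because copies of $D$ account for more than half of its $n$ vertices. It then determines $i$ and $|L| = 2^i |D|$, because the interval $(n/2, n]$ contains only one number of the form $2^j |D|$. The case $|L| = n$ singles out $T$. In the other cases $|R_e(A)| = |L| - |A| < |A|$, and the monomial determines $L$ up to isomorphism: if $i = 0$, then $L \cong D$, and if $i > 0$, then $L$ is mirrored and Lemma~\ref{lem:cancel}(a) applies. Finally, $L$ determines $R_e(A)$ by Lemma~\ref{lem:cancel}(b), and $R_e(A)$ determines $e$ by Lemma~\ref{lem:rigid}.

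The leading monomials are therefore distinct. In any nonempty subfamily of the polynomials, take a member whose leading monomial has the most edges. That monomial occurs in no other member, so the subfamily does not sum to zero.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Further questions} \label{sec:further}

The proof of Proposition~\ref{prop:criterion} also shows that two oriented trees of the same order have equally many labeled copies in every tournament if and only if they have the same polynomial $P$. Lemma~\ref{lem:square} gives one source of such pairs, since $P(\vec A * \vec A)$ does not depend on the root of $\vec A$.

\begin{problem}
Describe the pairs of oriented trees $\vec G$ and $\vec H$ with $P(\vec G) = P(\vec H)$.
\end{problem}

When $\vec G$ is obtained from $\vec H$ by reversing every edge, this is the problem of classifying converse invariant trees. It has been solved for trees of diameter at most four~\cite{ACN,AGLYZ}.

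\end{document}
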